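\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Poi}{\mathrm{Poi}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the Poissonian decomposition of CSBPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucart and H\'enard attached to every continuous-state branching process (CSBP) and every $\lambda>0$ a branching process on $\R_+\times\Z_+$, intertwined with the CSBP by the Poisson kernel, and deduced a skeleton decomposition. We give a short proof of their theorem. It includes the construction of the two-type process and uses neither martingale problems nor stochastic calculus. The semigroup is defined on exponential functions by a planar flow, it is positive by the maximum principle, and the intertwining holds because an affine function maps this flow to the flow of the CSBP. The intertwining of generators is not needed for this, and we prove it separately from two elementary properties of Poisson laws. All branching mechanisms and all values of $\lambda$ are treated at once.
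\end{abstract}

\section{Introduction}

This note concerns the skeleton decompositions of continuous-state branching processes (CSBPs). Such a decomposition realizes a CSBP as the first coordinate of a Markov process $(X^\lambda,L^\lambda)$ in which, given the past of the mass $X^\lambda$, the skeleton size $L^\lambda_t$ is Poisson with mean $\lambda X_t^\lambda$. In terms of the semigroup $P_t$ of the pair, the semigroup $Q_t$ of the CSBP and the Poisson kernel $\Lambda$, this is the intertwining relation $\Lambda P_t=Q_t\Lambda$ studied in general by Rogers and Pitman \cite{RP}.

Let $\psi$ be the branching mechanism and $\rho$ its largest root. The value $\lambda=\rho$ gives the skeleton of prolific individuals, see Evans and O'Connell \cite{EO}, Bertoin et al.\ \cite{BFM} and Berestycki et al.\ \cite{BKM}. The range $\lambda\geq\rho$ was treated by Duquesne and Winkel \cite{DW} with L\'evy trees, and by Fekete et al.\ \cite{FFK} with stochastic equations. Chen and Li \cite{CL} constructed branching processes on $\R_+\times\Z_+$ under first moment assumptions.

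Foucart and H\'enard \cite{FH} obtained the decomposition for all $\lambda>0$ and all $\psi$, including explosive and immortal mechanisms. Theirs is the only proof we know in this generality. They build the pair from existence, duality and uniqueness theorems for martingale problems. They then intertwine the generators by a computation of several pages, in which the diffusion and the jumps are handled separately. Uniqueness for a backward equation carries the relation to the semigroups, and an extension of the Rogers--Pitman theorem concludes.

Our proof of their main theorem, Theorem \ref{thm:main} below, is as follows. A four-line computation shows that $q+\lambda(1-r)$ solves the cumulant equation of the CSBP whenever $(q,r)$ follows the planar flow attached to the pair. This fact keeps $q$ bounded, and the flow is then easily seen to be global. The maximum principle turns the flow into a Feller semigroup. The same fact, read on exponential functions, is the relation $\Lambda P_t=Q_t\Lambda$. No case distinction occurs, and the intertwining of generators on general test functions is never used. We also give the latter, Theorem \ref{thm:alg}, a half-page proof with no expansion of the derivatives of the kernel. No result of \cite{FH} enters the proofs. For killed mechanisms, one term has to be restored in the operator displayed in \cite{FH}, see Remark \ref{rem:killing}.

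Several ingredients are borrowed. The operator, the flow and the space of exponentials are those of \cite{FH}. Recognizing the cumulant equation after Poissonization is the method of \cite{EO} and \cite[proof of Theorem 2]{BKM}, where $\lambda=\rho$ and the pair is built by grafting excursions on a tree. The maximum principle argument is the classical one for parabolic equations. The last two steps of Section \ref{sec:main} are the commutation argument of \cite{RP} and the usual discretization of stopping times, both also found in \cite[Appendix]{FH}. In Section \ref{sec:alg} we use Chen's identity for the Poisson law \cite{Chen}, and a splitting analogous to the marking of jumps in \cite[Section 3]{FFK}. What we contribute is the shorter route through these ingredients, and the proof of Theorem \ref{thm:alg} by means of \eqref{eq:flat} and \eqref{eq:split}.

Section \ref{sec:prel} introduces the processes and Section \ref{sec:results} states the theorems. Sections \ref{sec:constr} and \ref{sec:main} together prove Theorem \ref{thm:main}. Section \ref{sec:alg} proves Theorem \ref{thm:alg} and is independent of them.

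\medskip
\noindent\textbf{Notation.} Let $E:=\R_+\times\Z_+$ and let $E^\Delta=E\cup\{\Delta\}$ be its one-point compactification. Elements of $C_0(E)$, the continuous functions vanishing at infinity, are extended by $0$ at $\Delta$. On $E$, primes denote derivatives in the first variable. The spaces $C_b^2(\R_+)$ and $C_b^2(E)$ consist of the $f$ such that $f,f',f''$ are bounded and continuous. For $q>0$, set $e_q(x):=e^{-qx}$, $x\in[0,\infty]$. For $(q,r)\in U:=(0,\infty)\times(0,1)$, set $f_{q,r}(x,\ell):=e^{-qx}r^\ell$. The linear span $D$ of the $f_{q,r}$ is an algebra that separates points and vanishes nowhere, so it is dense in $C_0(E)$ by the Stone--Weierstrass theorem.

\section{Preliminaries}\label{sec:prel}

\subsection{Continuous-state branching processes}

Fix $\sigma,\kappa\geq0$, $\gamma\in\R$ and a measure $\nu$ on $(0,\infty)$ with $\int(1\wedge y^2)\nu(\ddr y)<\infty$. We encode these data in the continuous linear form on $C_b^2(\R_+)$
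\[
\cA g:=\frac{\sigma^2}{2}g''(0)+\gamma g'(0)-\kappa g(0)+\int_0^\infty\big(g(y)-g(0)-yg'(0)\ind_{\{y<1\}}\big)\nu(\ddr y).
\]
The branching mechanism is $\psi(q):=\cA e_q$, a smooth function of $q>0$. Beyond continuity, we only use that $\cA1=-\kappa$, that $\cA[ye^{-qy}]=-\psi'(q)$, and that
\begin{equation}\label{eq:flat}
\cA g=\frac{\sigma^2}{2}g''(0)+\int_0^\infty g\,\ddr\nu\qquad\text{whenever }g(0)=g'(0)=0.
\end{equation}

We recall the definition of the CSBP$(\psi)$, see \cite{Sil} or \cite[Chapter 12]{Kyp}. For $q>0$, the equation $\dot u_t=-\psi(u_t)$, $u_0=q$, has a unique solution $u_t(q)$, which is defined for all $t\geq0$ and takes values in $(0,\infty)$. The CSBP$(\psi)$ is the c\`adl\`ag Markov process on $[0,\infty]$ whose semigroup satisfies $Q_te_q=e_{u_t(q)}$. Its generator is given by $\cG g(x):=x\,\cA[g(x+\cdot)]$.

Fix $\lambda>0$ from now on. Applying \eqref{eq:flat} to $e^{-\lambda y}(e^{-qy}-1+qy)$ gives the Esscher transform
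\[
\psi_\lambda(q):=\psi(\lambda+q)-\psi(\lambda)=\frac{\sigma^2}{2}q^2+\psi'(\lambda)q+\int_0^\infty(e^{-qy}-1+qy)e^{-\lambda y}\nu(\ddr y).
\]

\subsection{The two-type process}

Let $K(x,\ell):=e^{-\lambda x}(\lambda x)^\ell/\ell!$ be the weights of the Poisson law $\Poi(\lambda x)$. Choose a birth rate $\beta\geq0$ and a death rate $d\geq0$ such that
\begin{equation}\label{eq:balance}
\lambda d-\beta=\psi(\lambda)+\kappa.
\end{equation}
For $f\in C_b^2(E)$, and with $f,f',f''$ evaluated at $(x,\ell)$ when no argument is shown, define
\begin{align*}
\cG^{\psi_\lambda}f&:=x\Big(\frac{\sigma^2}{2}f''-\psi'(\lambda)f'+\int_0^\infty\big[f(x+y,\ell)-f-yf'\big]e^{-\lambda y}\nu(\ddr y)\Big),\\
\cJ f&:=\sigma^2\ell f'+\frac{\sigma^2}{2}\lambda\ell\big[f(x,\ell+1)-f\big]+\frac{\ell}{\lambda}\int_0^\infty\sum_{k\geq0}K(y,k+1)\big[f(x+y,\ell+k)-f\big]\nu(\ddr y),\\
\cH f&:=\cG^{\psi_\lambda}f+\cJ f-\kappa xf+\beta x\big[f(x,\ell+1)-f\big]+d\ell\big[f(x,\ell-1)-f\big].
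\end{align*}
Both integrands are $O(1\wedge y^2)$, and the last term is $0$ when $\ell=0$. Substituting $f_{q,r}$, we read off
\begin{equation}\label{eq:Hexp}
\cH f_{q,r}=\Big(x\,\Psi_c(q,r)+\frac{\ell}{r}\,\Psi_d(q,r)\Big)f_{q,r},
\end{equation}
where the joint branching mechanism is given on $U$ by
\begin{gather*}
\Psi_c(q,r):=\psi_\lambda(q)-\kappa-\beta(1-r),\qquad \Psi_d(q,r):=d(1-r)-r\,\Theta(q,r),\\
\Theta(q,r):=\sigma^2q+\frac{\sigma^2}{2}\lambda(1-r)+\frac1\lambda\int_0^\infty\sum_{k\geq0}K(y,k+1)\big(1-e^{-qy}r^k\big)\nu(\ddr y).
\end{gather*}
Note that $\Theta\geq0$. Moreover $\Theta$ is bounded on $(0,M]\times(0,1)$ for each $M$, since the integrand is $O(1\wedge y^2)$ uniformly on this set.

A Feller semigroup is a strongly continuous semigroup of positive contractions of $C_0(E)$.

\begin{prop}[Construction of the pair]\label{prop:constr}
For each $(q,r)\in U$, the system
\begin{equation}\label{eq:ode}
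\dot q_t=-\Psi_c(q_t,r_t),\qquad \dot r_t=\Psi_d(q_t,r_t),\qquad (q_0,r_0)=(q,r),
\end{equation}
has a unique solution in $U$, defined for all $t\geq0$. There is a unique Feller semigroup $(P_t)$ such that
\begin{equation}\label{eq:Pt}
P_tf_{q,r}=f_{q_t,r_t},\qquad (q,r)\in U,\ t\geq0.
\end{equation}
Its generator coincides with $\cH$ on $D$.
\end{prop}

The proof is in Section \ref{sec:constr}. As every Feller semigroup does, $(P_t)$ extends to Markov kernels on $E^\Delta$ and governs, for any initial law, a c\`adl\`ag Markov process $\bX$ absorbed at $\Delta$, see \cite[Proposition 19.14 and Theorem 19.15]{Kal}. We write $\bX_t=(X_t^\lambda,L_t^\lambda)$, both coordinates being $\infty$ at $\Delta$, and we set $\bX_\infty:=\Delta$. The product form of \eqref{eq:Pt} is the branching property. This is the Laplace formula that characterizes the two-type process in \cite[Theorem 2.1]{FH}.

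\section{Main results}\label{sec:results}

Write $Kf(x):=\sum_{\ell\geq0}K(x,\ell)f(x,\ell)$. Let $\Lambda$ be the Markov kernel from $[0,\infty]$ to $E^\Delta$ given by $\Lambda f(x):=Kf(x)$ for $x<\infty$ and $\Lambda f(\infty):=f(\Delta)$.

\begin{theo}[Intertwining of generators]\label{thm:alg}
For all $f\in C_b^2(E)$, one has $Kf\in C_b^2(\R_+)$ and $K\cH f=\cG Kf$ on $\R_+$.
\end{theo}

\begin{theo}[Intertwining of semigroups and skeleton decomposition]\label{thm:main}
For all $t\geq0$, the kernels $\Lambda P_t$ and $Q_t\Lambda$ are equal. Assume that $X_0^\lambda=x\in\R_+$ and that $L_0^\lambda$ has law $\Poi(\lambda x)$, and let $(\cF_t)$ be the usual augmentation of the natural filtration of $X^\lambda$. Then:
\begin{enumerate}
\item $X^\lambda$ is a CSBP$(\psi)$ issued from $x$.
\item For every $(\cF_t)$-stopping time $\tau$ and every $\ell\in\Z_+$,
\[
\mathbb{P}(L^\lambda_\tau=\ell\mid\cF_\tau)=K(X_\tau^\lambda,\ell)\quad\text{a.s. on }\{X^\lambda_\tau<\infty\}.
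\]
\end{enumerate}
\end{theo}

These theorems are proved in Sections \ref{sec:alg} and \ref{sec:main} respectively.

\begin{rem}[The two regimes]\label{rem:regimes}
Let $\rho:=\sup\{q>0:\psi(q)<0\}$, with $\sup\emptyset=0$. Condition \eqref{eq:balance} is met by
\[
(\beta,d)=\Big(0,\frac{\psi(\lambda)+\kappa}{\lambda}\Big)\ \text{ if }\lambda\geq\rho,\qquad
(\beta,d)=\Big(-\psi(\lambda),\frac{\kappa}{\lambda}\Big)\ \text{ if }\lambda\leq\rho.
\]
For this choice, Lemma \ref{lem:mech} below shows that $\Psi_c$ and $\Psi_d$ are the mechanisms given in closed form, in terms of $\psi$, in \cite[Corollary 3.2]{FH}. Theorem \ref{thm:main} is then \cite[Theorem 3.4]{FH}. Theorem \ref{thm:alg} is \cite[Theorem 3.1]{FH}, subject to the next remark. The test functions of \cite{FH} are taken there to be bounded with bounded derivatives (see the proof of their Lemma 4.1), and we do not need their decay at infinity.
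\end{rem}

\begin{rem}[Killed mechanisms]\label{rem:killing}
If $\kappa=0$, the above choice gives exactly the operator displayed in \cite[Theorem 3.1]{FH}. If $\kappa>0$, that display and the integral form of $\Psi_d$ in \cite[Corollary 3.2]{FH} lack the death rate $\kappa/\lambda$, which the closed forms in the same corollary contain. This rate cannot be dropped. For $\psi\equiv-\kappa$, the operator without it is $-\kappa xf+\kappa x[f(x,\ell+1)-f]$. Given survival up to time $t$, one then has $X_t^\lambda=x$, whereas $L_t^\lambda$ has law $\Poi(\lambda x+\kappa xt)$. Note also that the L\'evy measure of $\psi_\lambda$ is $e^{-\lambda y}\nu(\ddr y)$, as in \cite[Lemma 5.1]{FH}. The extra factor $y$ in \cite[Section 3]{FH} is a misprint.
\end{rem}

\section{Proof of Proposition \ref{prop:constr}}\label{sec:constr}

We begin with the only computation that Theorem \ref{thm:main} requires.

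\begin{lem}[Joint branching mechanism]\label{lem:mech}
On $U$, one has $\Psi_c(q,r)+\lambda\Psi_d(q,r)=\psi\big(q+\lambda(1-r)\big)$.
\end{lem}

\begin{proof}
Put $w:=q+\lambda(1-r)$ and
\[
g(y):=\sum_{k\geq0}K(y,k+1)\big(e^{-qy}r^{k+1}-r\big)=e^{-wy}-e^{-(q+\lambda)y}+r\big(e^{-\lambda y}-1\big).
\]
Then $g(0)=g'(0)=0$ and $g''(0)=-2\lambda qr-\lambda^2r(1-r)$. By \eqref{eq:flat},
\[
-\lambda r\,\Theta(q,r)=\cA g=\psi(w)-\psi(q+\lambda)+r\big(\psi(\lambda)+\kappa\big).
\]
Hence $\Psi_c+\lambda\Psi_d=\psi(w)+(1-r)\big(\lambda d-\beta-\psi(\lambda)-\kappa\big)$, which is $\psi(w)$ by \eqref{eq:balance}.
\end{proof}

\begin{lem}[The flow]\label{lem:flow}
The system \eqref{eq:ode} has a unique solution in $U$. It is defined for all $t\geq0$, and
\begin{equation}\label{eq:key}
q_t+\lambda(1-r_t)=u_t\big(q+\lambda(1-r)\big).
\end{equation}
\end{lem}

\begin{proof}
The function $\Psi_c$ is smooth on $U$, and so is $\Psi_d$ by Lemma \ref{lem:mech}. Thus there is a unique maximal solution in $U$, defined on some interval $[0,T)$. By the same lemma, $w_t:=q_t+\lambda(1-r_t)$ solves $\dot w_t=-\psi(w_t)$, which gives \eqref{eq:key} on $[0,T)$.

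Suppose that $T<\infty$. Then $q_t\leq M:=\max_{s\leq T}u_s(w_0)<\infty$. Choose $C$ such that $\psi_\lambda(a)\leq Ca$ for $a\in[0,M]$ and $\Theta\leq C$ on $(0,M]\times(0,1)$. The definitions of $\Psi_c$ and $\Psi_d$ give
\[
\dot q_t\geq-Cq_t,\qquad -Cr_t\leq\dot r_t\leq d(1-r_t).
\]
So $q_t\geq qe^{-Ct}$, $r_t\geq re^{-Ct}$ and $1-r_t\geq(1-r)e^{-dt}$. The solution stays in a compact subset of $U$, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constr}]
Given a finite sum $h=\sum_ic_if_{q^i,r^i}$, let $h_t:=\sum_ic_if_{q_t^i,r_t^i}$. The maps $t\mapsto h_t$ and $t\mapsto\cH h_t$ are continuous with values in $C_0(E)$, and \eqref{eq:Hexp} and \eqref{eq:ode} give
\begin{equation}\label{eq:pde}
\partial_th_t=\cH h_t.
\end{equation}
We claim that $\sup h_t\leq\sup h$. Note that $\sup h\geq0$, as $h$ vanishes at infinity. If the claim fails, there are $\varepsilon,T>0$ such that the maximum of $e^{-\varepsilon t}h_t(x,\ell)$ over $[0,T]\times E$ exceeds $\sup h$. This maximum is positive, and is attained at a point $(t,x,\ell)$ with $t>0$.

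At this point every term of $\cH h_t$ is nonpositive. Indeed, if $x>0$ then $h_t'=0$ and $h_t''\leq0$, while if $x=0$ then $h_t'\leq0$ and the terms with a factor $x$ vanish. By maximality in $t$ and \eqref{eq:pde},
\[
0\leq\partial_t\big(e^{-\varepsilon t}h_t\big)=e^{-\varepsilon t}(\cH h_t-\varepsilon h_t)<0,
\]
which is absurd.

Applying the claim to $\pm h$ gives $\inf h\leq h_t\leq\sup h$. Hence $P_th:=h_t$ is a well-defined linear contraction of $D$. It extends uniquely to $C_0(E)$, where the same bounds hold, so the extension is positive. The flow property of \eqref{eq:ode} gives $P_{t+s}=P_tP_s$. Finally, \eqref{eq:pde} shows that $(P_th-h)/t\to\cH h$ uniformly as $t\downarrow0$, for $h\in D$. This identifies the generator on $D$ and, by density, gives strong continuity.
\end{proof}

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

Fix $f\in C_b^2(E)$ and $x\geq0$. We use two facts: $\Poi(\lambda(x+y))=\Poi(\lambda x)*\Poi(\lambda y)$, and Chen's identity
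\begin{equation}\label{eq:chen}
\lambda x\sum_{\ell\geq0}K(x,\ell)\,a(\ell+1)=\sum_{\ell\geq0}K(x,\ell)\,\ell\,a(\ell)\qquad(a\text{ bounded}),
\end{equation}
which restates $\lambda xK(x,\ell)=(\ell+1)K(x,\ell+1)$. The first fact gives
\[
Kf(x+y)=\sum_{\ell,j\geq0}K(x,\ell)K(y,j)f(x+y,\ell+j).
\]
Multiply by $x$, keep the terms $j=0$, and apply \eqref{eq:chen} to the terms $j=k+1\geq1$. We obtain $x\,Kf(x+y)=\sum_\ell K(x,\ell)F_\ell(y)$, where
\begin{equation}\label{eq:split}
F_\ell(y):=xe^{-\lambda y}f(x+y,\ell)+\frac\ell\lambda\sum_{k\geq0}K(y,k+1)f(x+y,\ell+k).
\end{equation}
The series $\sum_k|\partial_y^iK(y,k)|$, $i=0,1,2$, converge locally uniformly in $y$ and are at most $(2\lambda)^i$. Hence $Kf\in C_b^2(\R_+)$, and the $C_b^2$ norm of $F_\ell$ is $O(x+\ell)$. By continuity of $\cA$,
\begin{equation}\label{eq:GK}
\cG Kf(x)=\sum_{\ell\geq0}K(x,\ell)\,\cA F_\ell.
\end{equation}

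To compute $\cA F_\ell$, abbreviate $f(x,\ell)$ to $f$ as before, and write
\[
F_\ell(y)=xf\,e^{-\lambda y}+xf'\,ye^{-\lambda y}+\frac\ell\lambda f\,(1-e^{-\lambda y})+R_\ell(y),
\]
where
\begin{align*}
R_\ell(y)&:=xe^{-\lambda y}\big[f(x+y,\ell)-f-yf'\big]+\frac\ell\lambda\sum_{k\geq0}K(y,k+1)\big[f(x+y,\ell+k)-f\big]\\
&\phantom{:}=y^2\Big(\frac x2f''+\ell f'+\frac{\lambda\ell}{2}\big[f(x,\ell+1)-f\big]\Big)+o(y^2)\qquad(y\downarrow0).
\end{align*}
By \eqref{eq:flat}, $\cA R_\ell=\cG^{\psi_\lambda}f+x\psi'(\lambda)f'+\cJ f$. The other three terms contribute $x\psi(\lambda)f$, $-x\psi'(\lambda)f'$ and $-\frac\ell\lambda(\psi(\lambda)+\kappa)f$. Therefore
\[
\cA F_\ell=\cG^{\psi_\lambda}f+\cJ f-\kappa xf+\big(\psi(\lambda)+\kappa\big)\Big(x-\frac\ell\lambda\Big)f.
\]
Using \eqref{eq:balance}, we get
\[
\cH f(x,\ell)-\cA F_\ell=\frac\beta\lambda\big[\lambda xf(x,\ell+1)-\ell f(x,\ell)\big]+d\big[\ell f(x,\ell-1)-\lambda xf(x,\ell)\big].
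\]
By \eqref{eq:chen}, both brackets have mean zero when $\ell$ has law $\Poi(\lambda x)$. With \eqref{eq:GK}, this gives $K\cH f(x)=\cG Kf(x)$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Intertwining of semigroups}

The generating function of the Poisson law gives $\Lambda f_{q,r}=e_{q+\lambda(1-r)}$. By \eqref{eq:Pt} and \eqref{eq:key},
\[
\Lambda P_tf_{q,r}=e_{q_t+\lambda(1-r_t)}=e_{u_t(q+\lambda(1-r))}=Q_t\Lambda f_{q,r}.
\]
As $D$ is dense in $C_0(E)$, the probability measures $\Lambda P_t(x,\cdot)$ and $Q_t\Lambda(x,\cdot)$ agree on $E$, hence on $E^\Delta$. Density also shows that $\Lambda f$ is continuous on $[0,\infty]$ for every $f\in C_0(E)$.

\subsection{The law of the mass}

Write $X:=X^\lambda$. Let a bounded Borel function $g$ on $[0,\infty]$ act by multiplication, both on functions on $[0,\infty]$ and, through the first coordinate, on functions on $E^\Delta$. Then $\Lambda g=g\Lambda$. Take such functions $g_1,\dots,g_n$, times $0\leq t_1\leq\dots\leq t_n=t$, and a bounded Borel function $f$ on $E^\Delta$. Put $Z:=g_1(X_{t_1})\cdots g_n(X_{t_n})$. Using the Markov property of $\bX$ and then moving $\Lambda$ to the right,
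\begin{align*}
\E[Zf(\bX_t)]&=\Lambda P_{t_1}g_1P_{t_2-t_1}g_2\cdots P_{t_n-t_{n-1}}g_nf\,(x)\\
&=Q_{t_1}g_1Q_{t_2-t_1}g_2\cdots Q_{t_n-t_{n-1}}g_n\Lambda f\,(x).
\end{align*}
With $f=1$, this says that $X$ has the finite-dimensional laws of the CSBP$(\psi)$ issued from $x$. The paths of $X$ are right-continuous, because those of $\bX$ are and $\Delta$ is absorbing. They have left limits almost surely, because for a right-continuous path this property can be read at rational times. This proves (1).

By (1), the last line of the display equals $\E[Z\Lambda f(X_t)]$. The monotone class theorem gives
\begin{equation}\label{eq:fixed}
\E[\ind_Bf(\bX_t)]=\E[\ind_B\Lambda f(X_t)]
\end{equation}
for all $B$ in $\cF_t^0$, the $\sigma$-field generated by $(X_s)_{s\leq t}$ and the null sets.

\subsection{Stopping times}

Let $B\in\cF_\tau$ with $B\subset\{\tau<\infty\}$, and set $\tau_n:=2^{-n}(\lfloor2^n\tau\rfloor+1)$. For $t$ a positive multiple of $2^{-n}$, the event $B\cap\{\tau_n=t\}=B\cap\{t-2^{-n}\leq\tau<t\}$ belongs to $\bigvee_{s<t}\cF_s\subset\cF_t^0$. Summing \eqref{eq:fixed} over these $t$ gives
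\[
\E[\ind_Bf(\bX_{\tau_n})]=\E[\ind_B\Lambda f(X_{\tau_n})].
\]
For $f\in C_0(E)$, both $f$ and $\Lambda f$ are bounded and continuous. Since $\tau_n\downarrow\tau$ and paths are right-continuous, the identity holds with $\tau$ in place of $\tau_n$. It then extends to $f=\ind_{\R_+\times\{\ell\}}$, because a finite measure on $E$ is determined by its action on $C_0(E)$. Thus
\[
\mathbb{P}\big(B,\ X_\tau<\infty,\ L^\lambda_\tau=\ell\big)=\E\big[\ind_B\ind_{\{X_\tau<\infty\}}K(X_\tau,\ell)\big].
\]
As $X_\tau$ is $\cF_\tau$-measurable and $\{X_\tau<\infty\}\subset\{\tau<\infty\}$, this is (2). \qed

\end{document}
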